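\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\let\phi=\varphi

\title{Large Primes, Lossless Expanders, Magic Squares,\\ and Noisy Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In noisy $k$-LIN we get linear equations in $n$ unknowns over $\F_p$, each with $k$ nonzero coefficients, and with a few right-hand sides corrupted. Ghosal, Hair, Jain, and Sahai [STOC'25] conjectured that for large $p$ and random coefficients, the problem is hard whenever the pattern of nonzeros is a good expander. Zhang and Zhu recently found a counterexample. Its equations are the points of $\F_p^d$, so it is built for one prime, and that prime is $O(n^{1/4})$. This leaves open whether the conjecture holds for primes larger than $n$, such as those of cryptographic size.

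We show that it fails for every odd prime. We construct a single lossless expander, with $k=\Theta(\log n)$ and $n^{1+o(1)}$ equations, that is easy over all finite fields of odd characteristic at once. At noise rate $1/\polylog n$, a polynomial-time algorithm distinguishes noisy answers from random for every choice of nonzero coefficients. For random coefficients it recovers the whole secret. If we allow polylogarithmic $k$ and quasipolynomial size and time, then the expansion extends to sets of $n/\polylog n$ equations.

Earlier attacks rely on finite geometry in the characteristic of the equations. We use signed permutation matrices, which behave the same way in every odd characteristic. The equations are indexed by outcomes of commuting Pauli measurements. Shared eigenspaces give the attack, and the Mermin--Peres magic square gives the expansion.
\end{abstract}

\section{Introduction}

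\paragraph{Noisy linear equations}
A \emph{support} of arity $k$ is an $m\times n$ zero-one matrix with $k$ ones in each row. A \emph{weighting} of it over a finite field $\K$ is a matrix $A$ obtained by replacing each one by a nonzero element of $\K$. In a \emph{random weighting} these elements are independent and uniform. In noisy $k$-LIN we are given $A$ and
\[y=As+e,\]
where $s\in\K^n$ is secret. Independently, each coordinate of $e$ is a random nonzero element with probability $\eta$, and zero otherwise. The decision problem is to tell $y$ from a uniform vector. The search problem is to find $s$.

\paragraph{Expansion}
The obvious attack looks for a few linearly dependent rows and hopes that none of them is corrupted. Expansion rules this out. A support is \emph{$(\gamma,K)$-expanding} if every set $X$ of at most $K$ rows has ones in at least $\gamma k|X|$ columns. If $\gamma>1/2$, then any $K$ rows are independent in every weighting, and the obvious attack succeeds with probability at most $(1-\eta)^K$. We speak of \emph{lossless} expansion when $\gamma$ is close to $1$.

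The belief that expansion also rules out all other attacks goes back to Alekhnovich \cite{Ale03}, who worked over $\F_2$. Over large fields, assumptions of this kind are used for secure arithmetic computation \cite{ADINZ17}. Ghosal, Hair, Jain, and Sahai \cite{GHJS25} based public-key encryption on planted clique together with the following, in a decision and a search version (their Conjectures 4.3 and 4.4).
\begin{quote}\em
There is a $\gamma\in(1/2,1)$ such that for all constants $c_1\in(0,1)$ and $c_2>0$ the following holds. Let $p=n^{\Omega(1)}$ be prime, $k=\Omega(\log n)$, and $\eta=(\log n)^{-c_2}$. On every $(\gamma,2^{(\log n)^{c_1}})$-expanding support with a random weighting over $\F_p$, no polynomial-size adversary has advantage or success probability above $1/4$.
\end{quote}

\paragraph{The role of the field}
Several counterexamples to this belief were found in 2026; see Table~\ref{tab}. Over $\F_2$, the columns are made to be low-degree polynomials over a field of characteristic two \cite{BLRS26,HS26}. Zhang and Zhu \cite{ZZ26} refuted the conjectures above by letting the columns be affine flats in $\F_p^d$. In all these constructions the number of variables exceeds the characteristic. The conjectures put no upper bound on $p$, so a natural repair is to insist that $p>n$, or that $p$ be superpolynomial. We show that no choice of $p$ repairs them.

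\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|l|}\hline
Field & Arity & Equations & Sets that expand & Noise & Reference\\\hline
$\F_2$ & $\polylog n$ & $2^{O(\log^2 n)}$ & $n^{1-\eps}$ & $1/3$ & \cite{BLRS26}\\
$\F_2$ & $O(1)$ & $n^{O(1)}$ & $n^{1-\eps}$ & $1/2-\eps$ & \cite{HS26}\\
one $\F_p$, $p=O(n^{1/4})$ & $\Theta(\log n)$ & $n^{1+\eps}$ & $n^{\Omega(1)}$ & $(\log n)^{-1-\eps}$ & \cite{ZZ26}\\\hline
all of odd order & $\Theta(\log n)$ & $n^{1+o(1)}$ & $2^{(\log n)^{\Omega(1)}}$ & $1/\polylog n$ & Theorem~\ref{thm:main}\\
all of odd order & $\polylog n$ & $2^{\polylog n}$ & $n/\polylog n$ & $1/\polylog n$ & Theorem~\ref{thm:quasi}\\\hline
\end{tabular}
\caption{Lossless expanders on which noisy linear equations are easy.}\label{tab}
\end{table}

\subsection{Results}
Logarithms are base two. \emph{Negligible} means $n^{-\omega(1)}$, uniformly in the field.

\paragraph{One support for all fields}
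Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1\in(0,1)$ and $c_2>0$ such that for every fixed $\gamma<1$ and all large $n$, there is a $(\gamma,2^{(\log n)^{c_1}})$-expanding support with $n$ columns, arity $k=\Theta(\log n)$, and $n<m=n^{1+o(1)}$ rows, with the following property. Let $\K$ be any finite field of odd characteristic, and let $\eta\le(\log n)^{-c_2}$. There are deterministic algorithms, running in time polynomial in $n$ and $\log|\K|$, such that
\begin{itemize}
\item[(a)] for every weighting $A$ and every $s$, the first accepts $As+e$ and rejects a uniform vector, each except with negligible probability;
\item[(b)] for a random weighting $A$ and every $s$, the second finds $s$ from $A$ and $As+e$, except with negligible probability.
\end{itemize}
\end{theorem}

Thus both conjectures of \cite{GHJS25} are false for every sequence of odd primes with $\log p\le n^{O(1)}$. The support does not depend on the field. Only the positions of the errors need to be random; their values may be arbitrary.

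\paragraph{Nearly linear expansion}
With other parameters, the same construction expands almost as far as any support can.

\begin{theorem}\label{thm:quasi}
For every fixed $\gamma<1$ and all large $n$, there is a $(\gamma,n/\polylog n)$-expanding support with $n$ columns, arity $\polylog n$, and $2^{\polylog n}$ rows, for which (a) and (b) hold over every finite field $\K$ of odd characteristic, at noise rate $1/\polylog n$, in time $2^{\polylog n}(\log|\K|)^{O(1)}$.
\end{theorem}

On this support the obvious attack succeeds with probability only $\exp(-n/\polylog n)$.

\paragraph{What is not proved}
Our $c_1$ is small and our $c_2$ is large. For its own prime, the construction of \cite{ZZ26} expands further than Theorem~\ref{thm:main} and tolerates more noise. Our supports are obtained by a probabilistic argument. We do not reach constant arity or constant noise over large prime fields, which is the setting of \cite{ADINZ17}, and we say nothing about random supports.

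\subsection{The attack of Zhang and Zhu}
Zhang and Zhu use error location \cite{Pel92}. They take a space $L$ of vectors indexed by the rows. If $\dim L$ exceeds the number of errors, then some nonzero member of $L$ vanishes on all the errors. Its coordinatewise product with $y$ then lies in the span of the products of $L$ with the columns. Their key observation is that a column contributes at most the dimension of $L$ restricted to the support of that column, whatever the coefficients are. So one needs a large $L$ whose restrictions to the column supports have rank at most about a $1/k$ fraction of their size. Low-degree polynomials on flats in $\F_p^d$ have this property, but only over fields of characteristic $p$.

We keep the observation and replace the polynomials. Suppose the rows come in blocks, and each block lists the eigenspaces of one measurement on a common vector space. If $g$ measurements refine one coarser measurement, then each coarse eigenspace is covered $g$ times. A column supported on these rows has rank smaller than its size by a factor $g$.

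The difficulty is expansion. If we could choose one outcome in every block so that the choices agree on all the coarse measurements, then the chosen rows would form a small set with few neighbors. The magic square of Mermin \cite{Mer90} and Peres \cite{Per90} is a system of measurements where no such choice exists. By itself this is not enough, because a set of rows may contain several outcomes from one block. We therefore arrange that, within any small set of outcomes, almost every coarse measurement already determines the outcome of the whole block. The main technical step is to do both at once with only polylogarithmically many blocks.

\subsection{Other related work}
Oliveira, Santhanam, and Tell \cite{OST19} showed that a structured expander can make Goldreich's generator insecure at long stretch. B{\l}asiok, Lou, Rosen, and Sudan \cite{BLRS26} gave the counterexample for noisy XOR in Table~\ref{tab}, and Hair and Sahai \cite{HS26} obtained constant arity and polynomial size. From \cite{HS26} we take the form of our test, which is the rank of a matrix that is linear in $y$. We also follow the sampling argument of their warm-up construction. Zhang and Zhu report a concurrent note by Claude with a polynomial-multiplier test over binary extension fields.

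Our Lemma~\ref{lem:window} says that folded Reed--Solomon codes \cite{GR08} with overlapping windows expand losslessly. Its proof adapts the interpolation method of Guruswami, Umans, and Vadhan \cite{GUV09}, and the argument of Kalev and Ta-Shma \cite{KT22} for multiplicity codes, to characteristic two. Contextual measurements have been used before to separate linear-algebraic from combinatorial quantities, for instance in zero-error communication \cite{CLMW10}. Our algorithms are entirely classical.

\section{Frames and the rank test}\label{sec:test}
A \emph{twisted space} is a finite $\F_2$-vector space $V$ with a bilinear form $B:V\times V\to\F_2$, not necessarily symmetric. A subspace $\Lambda$ is \emph{singular} if $B(v,v)=0$ for all $v\in\Lambda$. Then $B$ is symmetric on $\Lambda$. An \emph{answer} on $\Lambda$ is a function $\alpha:\Lambda\to\F_2$ with
\[\alpha(v+v')=\alpha(v)+\alpha(v')+B(v,v')\qquad\text{for all }v,v'\in\Lambda .\]
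Two answers differ by a linear functional.

A \emph{frame} is a twisted space with a list of singular subspaces $\Lambda_1,\dots,\Lambda_D$. Its \emph{points} are the pairs $(\ell,\alpha)$ with $\alpha$ an answer on $\Lambda_\ell$. The points with a given $\ell$ form \emph{block} $\ell$. A \emph{$g$-piece} is specified by $g$ distinct blocks, a subspace $S$ contained in $\Lambda_\ell$ for each of them, and an answer $\sigma$ on $S$. It consists of the points $(\ell,\alpha)$ in these blocks with $\alpha|_S=\sigma$.

\paragraph{Projections}
Fix a field $\K$ of odd characteristic. Let $\cA$ be the $\K$-algebra with basis $E_v$, $v\in V$, and product
\[E_vE_{v'}=(-1)^{B(v,v')}E_{v+v'} .\]
It is associative because $B$ is bilinear. If $\Lambda$ is singular, then the $E_v$ with $v\in\Lambda$ commute and square to $1$. They span a subalgebra isomorphic to the group algebra of $\Lambda$, hence to $\K^{|\Lambda|}$. Its homomorphisms to $\K$ are the maps $E_v\mapsto(-1)^{\alpha(v)}$ with $\alpha$ an answer. So there are exactly $|\Lambda|$ answers, and the elements
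\[\Pi_\alpha=|\Lambda|^{-1}\sum_{v\in\Lambda}(-1)^{\alpha(v)}E_v\]
are orthogonal idempotents summing to $1$. Coset representatives of $\Lambda$ give a basis of $\cA$ as a left module over the subalgebra, so
\begin{equation}\label{eq:dim}
\dim\Pi_\alpha\cA=|V|/|\Lambda| .
\end{equation}
If $\sigma$ is an answer on $S\subseteq\Lambda$, then $\Pi_\alpha\Pi_\sigma$ equals $\Pi_\alpha$ when $\alpha|_S=\sigma$, and is zero otherwise. Hence
\begin{equation}\label{eq:refine}
\Pi_\sigma=\sum_{\alpha|_S=\sigma}\Pi_\alpha .
\end{equation}
We call $|V|/|\Lambda_\ell|$ the \emph{mass} of a point in block $\ell$. Each block has total mass $|V|$.

\paragraph{The matrix of a word}
For a vector $y$ over $\K$ indexed by the points, define the linear map
\[M(y):\cA\to\cA^D,\qquad M(y)\psi=\Big(\sum_\alpha y_{\ell,\alpha}\Pi_\alpha\psi\Big)_{\ell=1,\dots,D}.\]
It depends linearly on $y$. By \eqref{eq:dim}, its rank is at most the mass of the support of $y$. On a piece we save a factor $g$.

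\begin{lemma}\label{lem:piece}
If $y$ is zero outside a $g$-piece, then the rank of $M(y)$ is at most $1/g$ times the mass of the piece.
\end{lemma}
\begin{proof}
We have $M(y)\psi=M(y)\Pi_\sigma\psi$, so the rank is at most $\dim\Pi_\sigma\cA$. By \eqref{eq:refine}, this dimension is the mass of the piece within any one of its $g$ blocks.
\end{proof}

For a subspace $W\subseteq\cA^D$, let $\rho_W(y)$ be the rank of $M(y)$ as a map into $\cA^D/W$. Then $\rho_W(y\pm y')\le\rho_W(y)+\rho_W(y')$.

\begin{lemma}\label{lem:test}
Suppose $\dim W\le D|V|/16$, and every block has at least $2^\kappa$ points.
\begin{itemize}
\item[(i)] If $e$ is nonzero in at most a $1/(32D)$ fraction of each block, then $\rho_W(e)\le|V|/32$.
\item[(ii)] If the coordinates of $y$ are independent, and none takes any value with probability above $1/2$, then $\rho_W(y)>|V|/8$ except with probability $\exp(-2^\kappa/15)$.
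\end{itemize}
\end{lemma}
\begin{proof}
In (i), the support of $e$ has mass at most $|V|/32$.

For (ii), the intersections of $W$ with the $D$ summands of $\cA^D$ are independent subspaces of $W$. So for some $\ell$, the intersection with summand $\ell$ has dimension at most $|V|/16$. Let $z$ be zero outside block $\ell$ and nonzero in a fraction $f$ of it. The image of $M(z)$ lies in summand $\ell$ and has dimension $f|V|$, so $\rho_W(z)\ge(f-1/16)|V|$.

Now fix $y$ outside block $\ell$. By subadditivity, any two completions with $\rho_W\le|V|/8$ differ in at most a $1/4+1/16=5/16$ fraction of the block. A random completion differs from any fixed one in each coordinate with probability at least $1/2$. By Hoeffding's inequality, it comes within $5/16$ with probability at most $\exp(-2(3/16)^22^\kappa)\le\exp(-2^\kappa/15)$.
\end{proof}

\section{From expanding frames to easy supports}\label{sec:reduce}
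Everything rests on the next theorem, which does not mention $\K$.

\begin{theorem}\label{thm:frame}
There is an absolute integer $C\ge2$ such that for all large $\kappa$ and all $2\le g\le\kappa^{C+1}$, there is a frame, computable in time $\kappa^{O(1)}$, with
\[\dim V=o(\kappa^C),\qquad 32\le D\le\kappa^{O(1)},\qquad \dim\Lambda_\ell\ge\kappa\ \text{ for all }\ell,\]
and an indexed family of $g$-pieces with the following properties. Every point lies in the same number $\Delta\ge1$ of pieces. Every set $X$ of at most $2^\kappa$ points meets at least $(1-2/\kappa)\Delta|X|$ pieces.
\end{theorem}

We prove Theorem~\ref{thm:frame} in Sections~\ref{sec:plane} and~\ref{sec:collisions}. First we derive our results from it.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:quasi}]
Let $\eps=\min\{1/20,(1-\gamma)/6\}$, and put $k=\lceil16\kappa^C/\eps^2\rceil$ and $g=64k$. We treat all large $\kappa$ and all $n$ with
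\begin{equation}\label{eq:range}
2k2^\kappa/\eps\le n\le2^{\kappa^C},
\end{equation}
and choose $\kappa$ at the end.

\paragraph{The support}
The rows are $n$ disjoint copies of the point set of the frame. Thus $n<m\le nD|V|\le2^{2\kappa^C}$. Independently for each copy, each piece in that copy, and each column, we \emph{attach} the piece to the column with probability
\[\pi=(1+4\eps)k/(n\Delta).\]
A column gets a one in all rows of the pieces attached to it.

A set $X$ of at most $2^\kappa$ rows meets $N$ pieces, where $(1-\eps)\Delta|X|\le N\le\Delta|X|$. By \eqref{eq:range}, $\pi N\le\eps$. So each column meets $X$ independently with probability $1-(1-\pi)^N\ge(1-\eps)\pi N$. The expected number of such columns is at least $(1+4\eps)(1-\eps)^2k|X|\ge(1+\eps)k|X|$. By Chernoff's bound, there are fewer than $k|X|$ of them with probability at most
\[\exp(-\eps^2k|X|/4)\le m^{-2|X|}.\]
Likewise, a given row lies in more than $(1+5\eps)k$ attachments with probability at most $m^{-2}$. By a union bound we can fix the attachments so that none of these events occurs.

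Every row now has between $k$ and $(1+5\eps)k$ ones. In each row of copy $i$, we keep $k-1$ ones outside column $i$, delete the others, and put a one in column $i$. A row loses at most $5\eps k+1\le6\eps k$ ones. The result is therefore a $(\gamma,2^\kappa)$-expanding support of arity $k$.

\paragraph{The columns have small total rank}
Let $A$ be any weighting, and consider copy $i$. Write $a_j$ for column $j$ of $A$ restricted to this copy, and define
\[W_i=\sum_{j\ne i}\im M(a_j),\qquad W_i^+=W_i+\im M(a_i).\]
These spaces can be computed from $A$. For $j\ne i$, the vector $a_j$ is a sum of vectors that are each supported in one piece attached to column $j$. Each row lies in at most $2k$ attachments, so the attached pieces have total mass at most $2kD|V|$. Lemma~\ref{lem:piece} gives
\[\dim W_i\le(2k/g)D|V|=D|V|/32,\qquad \dim W_i^+\le\dim W_i+|V|\le D|V|/16 .\]
So Lemma~\ref{lem:test} applies to both spaces.

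Let $\eta\le1/(64D)$. By Chernoff's bound, except with probability $nD\exp(-2^\kappa/(192D))$, at most a $1/(32D)$ fraction of every block in every copy is corrupted. We assume this from now on. Below, $y$ and $e$ are restricted to the copy under discussion.

\paragraph{Decision}
We use the first copy, and accept if $\rho_{W_1^+}(y)\le|V|/8$. If $y=\sum_js_ja_j+e$, then $M(y)$ and $M(e)$ agree modulo $W_1^+$, so we accept by Lemma~\ref{lem:test}(i). A uniform $y$ is rejected by Lemma~\ref{lem:test}(ii), except with probability $\exp(-2^\kappa/15)$.

\paragraph{Search}
We find $s_i$ from copy $i$. In a random weighting, the coordinates of $a_i$ are uniform in $\K\setminus\{0\}$, which has at least two elements. They are independent of each other and of $W_i$. By Lemma~\ref{lem:test}(ii), we may assume that $r=\rho_{W_i}(a_i)>|V|/8$. Modulo $W_i$ we have
\[M(y)=s_iM(a_i)+M(e).\]
Write these maps into $\cA^D/W_i$ as matrices. Choose an invertible $r\times r$ submatrix $G$ of $M(a_i)$, and let $G'$ be the corresponding submatrix of $M(y)$. Then $G^{-1}G'-s_iI$ has rank at most $|V|/32<r/4$. So $s_i$ is the only root of multiplicity above $r/2$ of the characteristic polynomial of $G^{-1}G'$. We read it off from the square-free factorization, which over a finite field takes deterministic polynomial time \cite[Chapter 14]{GG13}.

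\paragraph{Parameters}
All the failure probabilities sum to at most $\exp(-2^{\kappa/2})$. This is negligible since $\log n\le\kappa^C$. Both algorithms take time polynomial in $n$, $D|V|=2^{o(\kappa^C)}$, and $\log|\K|$.

For Theorem~\ref{thm:main}, take $\kappa=\lceil(\log n)^{1/C}\rceil$ and $c_1=1/C$. Then $k=\Theta(\log n)$ and $D|V|=n^{o(1)}$, and $64D\le(\log n)^{c_2}$ for an absolute constant $c_2$. For Theorem~\ref{thm:quasi}, take the largest $\kappa$ satisfying the first inequality in \eqref{eq:range}. Then $2^\kappa\ge n/\polylog n$, and the second inequality holds too.
\end{proof}

\section{Magic squares on a plane}\label{sec:plane}

\paragraph{The magic square}
On $\F_2^2\times\F_2^2$ take the form $\beta_0((a,b),(a',b'))=b\cdot a'$, and consider the array
\[\begin{array}{ccc}
(10,00)&(01,00)&(11,00)\\
(00,01)&(00,10)&(00,11)\\
(10,01)&(01,10)&(11,11)
\end{array}\]
Its entries are the \emph{cells}. Each row and each column, together with zero, is a singular subspace, called a \emph{context}. The three values of an answer sum to $1$ on the third row, and to $0$ on the other five contexts. Summing over rows and over columns shows that no assignment of bits to the nine cells is an answer on all six contexts.

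The \emph{$\tau$-fold square} is the direct sum of $\tau$ copies of this twisted space, and we still write $\beta_0$ for its form. Its $6^\tau$ contexts are the direct sums of one context from each copy. A cell is a tuple $v$ of one cell from each copy, and $\langle v\rangle$ is the span of these $\tau$ vectors. A context $T$ contains $v$ if $\langle v\rangle\subseteq T$. Each context contains $3^\tau$ cells, and each cell is in $2^\tau$ contexts.

\paragraph{The goal}
Let $h=\lceil\log\kappa\rceil$ and $J=6^h$. We identify the contexts of the $h$-fold square with the integers $1,\dots,J$, and give context $T$ the direction $u_T=(1,T)\in\Z^2$. At every site $x$ of a finite plane $\Z_P^2$ we will place a copy of the $h$-fold square and a subspace $U_x$. Along a line in direction $u_T$, the spaces $U_x$ will span a singular subspace that contains context $T$ of every square on the line.

\paragraph{Parameters}
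Put
\[w=2\kappa,\qquad H=wJ^2,\qquad L=(2H+1)J^2,\qquad R=4LJ^2,\]
\[N_T=1+TR+T^2R^2,\qquad d=2LN_J .\]
Let $F$ be the smallest field of characteristic two with $P=|F|-1\ge2wd(2d+1)\kappa$, and let $\zeta$ generate its multiplicative group. All the integers above are $\kappa^{O(1)}$.

A \emph{frequency} $\mu\in\Z^2$ defines the character $\chi_\mu(x)=\zeta^{\mu\cdot x}$ on $\Z_P^2$. Its \emph{$T$-degree} is the integer $\mu\cdot u_T$. Define the \emph{window}
\[Y=\Big\{\sum_{T=1}^J i_Tu_T:\ 0\le i_T<w\Big\}\subseteq\Z^2 .\]
The vector $\nu_T=(-T,1)$ satisfies $\nu_T\cdot u_{T'}=T'-T$. So if $x$ and $x'$ both lie in $\ell+Y$ for a line $\ell$ in direction $u_T$, then $\nu_T\cdot(x-x')$ is congruent modulo $P$ to an integer in $[-H,H]$.

\paragraph{Vanishing functions}
For $T'\ne T$ let $\nu_{T,T'}=\operatorname{sign}(T-T')\,\nu_{T'}$, and define
\[\phi_T(x)=\prod_{T'\ne T}\ \prod_{j=-H}^{H}\Big(1-\zeta^{N_T(\nu_{T,T'}\cdot x-j)}\Big).\]
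By the last observation,
\begin{equation}\label{eq:vanish}
\phi_T(x-x')=0\quad\text{if $x,x'\in\ell+Y$ for a line $\ell$ in a direction $u_{T'}$ with $T'\ne T$.}
\end{equation}
Let $\Phi_T$ be the set of frequencies $N_T\sum_{T'\ne T}i_{T'}\nu_{T,T'}$ with $0\le i_{T'}\le2H+1$, not all zero. Expanding the product gives
\[\phi_T=1+\sum_{\mu\in\Phi_T}\phi_{T,\mu}\,\chi_\mu,\qquad\phi_{T,\mu}\in F .\]
For $\mu\in\Phi_T$, both coordinates of $\mu$, and all of its degrees, are of the form $aN_T$ with $|a|\le L$. Moreover its $T$-degree is positive, since $\nu_{T,T'}\cdot u_T=|T-T'|$. Now define
\[\Omega_0=\{0\}\cup\bigcup_T(-\Phi_T),\qquad
\Omega_T=\Big\{\mu-\mu':\ \mu\in\Phi_T,\ \mu'\in\{0\}\cup\bigcup_{T'\ne T}\Phi_{T'}\Big\}.\]
These sets have size $\kappa^{O(1)}$, and all degrees of their members lie in $[-d,d]$.

\begin{lemma}\label{lem:separate}
No frequency in $\Omega_T$ has the same $T$-degree as a frequency in $\Omega_0$.
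\end{lemma}
\begin{proof}
Equal degrees would give $aN_T+a'N_{T'}+a''N_{T''}=0$, where $T'\ne T$, $1\le a\le L$, $|a'|,|a''|\le L$, and $a''\ge0$ if $T''=T$. Write this as $S_0+S_1R+S_2R^2=0$ with $S_j=aT^j+a'T'^j+a''T''^j$. Each $|S_j|\le3LJ^2<R$, so $S_0=S_1=S_2=0$. By Vandermonde's determinant, the total coefficient of each distinct index among $T,T',T''$ is zero. But that of $T$ is positive.
\end{proof}

\paragraph{The twisted space}
Let $V_1$ be the direct sum of copies of $F^{4h}$, one for each pair $(0,\mu)$ with $\mu\in\Omega_0$, and one for each pair $(T,\mu)$ with $\mu\in\Omega_T$. For $v\in F^{4h}$, let $c_x(v)$ have $\chi_\mu(x)v$ in each copy $(0,\mu)$ and zero elsewhere. Let $b_{T,x}(v)$ have $\chi_\mu(x)v$ in each copy $(T,\mu)$ and zero elsewhere.

Extend $\beta_0$ to $F^{4h}$ by $F$-bilinearity, and put $\omega_0(v,v')=\beta_0(v,v')+\beta_0(v',v)$. We define an $F$-bilinear form $\beta$ on $V_1$ as the sum of the following pairings, where the first copy named is the first argument.
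\begin{itemize}
\item $\beta_0$ between $(0,0)$ and itself.
\item $\phi_{T,\mu}\,\omega_0$ between $(T,\mu)$ and $(0,-\mu)$, for all $T$ and $\mu\in\Phi_T$.
\item $\phi_{T,\mu}\phi_{T',\mu'}\,\omega_0$ between $(T,\mu-\mu')$ and $(T',\mu'-\mu)$, for all $T<T'$, $\mu\in\Phi_T$, $\mu'\in\Phi_{T'}$.
\end{itemize}
This gives
\begin{align}
\beta(c_x(v),c_{x'}(v'))&=\beta_0(v,v'),\label{eq:cc}\\
\beta(b_{T,x}(v),c_{x'}(v'))&=\omega_0(v,v')\,(\phi_T(x-x')-1),\label{eq:bc}\\
\beta(b_{T,x}(v),b_{T',x'}(v'))&=\omega_0(v,v')\,(\phi_T(x-x')-1)(\phi_{T'}(x'-x)-1)\quad\text{for }T<T',\label{eq:bb}
\end{align}
and all other pairings among these vectors are zero.

Fix an $\F_2$-linear map $\tr:F\to\F_2$ with $\tr(1)=1$. We view $V_1$ as a twisted space with $B=\tr\circ\beta$. By \eqref{eq:cc}, each $c_x$ embeds the $h$-fold square in $V_1$ and preserves the form. The dimension of $V_1$ over $\F_2$ is at most $\kappa^{C-1}$ for an absolute constant $C$. This is the $C$ of Theorem~\ref{thm:frame}.

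Finally, put $q_{T,x}(v)=c_x(v)+b_{T,x}(v)$, and define
\[U_x=\operatorname{span}_F\{q_{T,x+y}(v):\ 1\le T\le J,\ v\in T,\ y\in Y\},\qquad
\Lambda_\ell=\sum_{x\in\ell}U_x ,\]
where $\ell$ is any line in one of the $J$ directions.

\begin{lemma}\label{lem:line}
Let $\ell$ be a line in direction $u_T$. Then $\Lambda_\ell$ is singular, it contains $c_x(T)$ for all $x\in\ell$, and it has dimension at least $\kappa$.
\end{lemma}
\begin{proof}
The space $\Lambda_\ell$ is spanned over $F$ by the vectors $q_{T',x}(v)$ with $v\in T'$ and $x\in\ell+Y$. Each such $q$ has $\beta(q,q)=0$, because $\beta_0(v,v)=\omega_0(v,v)=0$. Take two of them, $q=q_{T',x}(v)$ and $q'=q_{T'',x'}(v')$. If $T'=T''$, then $\omega_0(v,v')=0$, and so $\beta(q,q')+\beta(q',q)=0$. Otherwise, adding up \eqref{eq:cc}--\eqref{eq:bb} gives
\[\beta(q,q')+\beta(q',q)=\omega_0(v,v')\,\phi_{T'}(x-x')\,\phi_{T''}(x'-x).\]
At least one of $T'$ and $T''$ differs from $T$, so this is zero by \eqref{eq:vanish}. Hence $\Lambda_\ell$ is singular.

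Next let $x\in\ell$ and $0\ne v\in T$. Let $q^{(j)}$ be the part of $q_{T,x}(v)$ in the copies whose frequency has $T$-degree $j$. For every $i\in\Z_P$,
\[\sum_{j=-d}^d\zeta^{ij}q^{(j)}=q_{T,x+iu_T}(v)\in\Lambda_\ell .\]
Since $2d<P$, interpolation shows that every $q^{(j)}$ lies in $\Lambda_\ell$. By Lemma~\ref{lem:separate}, $c_x(v)$ is the sum of some of the $q^{(j)}$, so it lies in $\Lambda_\ell$ too. The frequencies in $\Phi_T\subseteq\Omega_T$ have at least $2H+1\ge\kappa$ different $T$-degrees. The corresponding $q^{(j)}$ are nonzero and have disjoint supports, which gives the dimension bound.
\end{proof}

\section{Few collisions}\label{sec:collisions}
The plane has too few contexts per cell compared with the dimension of $V_1$. We correct this by taking a constant power. The dimension then grows by a constant factor, while the number of contexts per cell is raised to that power.

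\paragraph{The frame}
Let $t$ be a constant to be fixed below, and let $\tau=th$. Put $V=V_1^t$, with the direct sum of the forms. A \emph{site} is a tuple $x=(x_1,\dots,x_t)\in(\Z_P^2)^t$. It has the subspace $U_x=\bigoplus_iU_{x_i}$, and the embedding $c_x=\bigoplus_ic_{x_i}$ of the $\tau$-fold square. A context $T=(T_1,\dots,T_t)$ of the $\tau$-fold square has direction $u_T=(u_{T_1},\dots,u_{T_t})$. A \emph{line} of context $T$ is a set $\{x+ju_T:j\in\Z_P\}$. It has $P$ sites.

The frame has one block for each line $\ell$ of each context, with $\Lambda_\ell=\sum_{x\in\ell}U_x$. This is a direct sum of $t$ of the spaces in Lemma~\ref{lem:line}. So it is singular, has dimension at least $\kappa$, and contains $c_x(T)$ for $x\in\ell$. We have $D=6^\tau P^{2t-1}=\kappa^{O(1)}$ and $\dim V\le t\kappa^{C-1}$, as required.

\paragraph{The pieces}
There is one piece for each site $x$, each cell $v$, each set of $g$ contexts containing $v$, and each answer on
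\[S=U_x+c_x(\langle v\rangle).\]
Its blocks are the lines through $x$ with these $g$ contexts. We say that it is a piece \emph{at} $x$. For each site $x$ on its line, a point lies in $3^\tau\binom{2^\tau-1}{g-1}$ pieces at $x$. So $\Delta$ is $P$ times this number.

Two points in one piece may be in the same block or in different blocks. We bound the two kinds of collisions in turn.

\paragraph{Collisions within a block}
We use the following fact about polynomials, proved in Appendix~\ref{app:window}.

\begin{lemma}\label{lem:window}
Let $\zeta$ have multiplicative order $P>2d$ in some field. Let $\cF$ be a set of Laurent polynomials over that field with exponents in $[-d,d]$, and suppose $|\cF|(2wd+1)<2^w$. Then
\[\sum_{j\in\Z_P}\big|\{(f(\zeta^j),\dots,f(\zeta^{j+w-1})):f\in\cF\}\big|\ \ge\ \big(P-2wd(2d+1)\big)|\cF| .\]
\end{lemma}

\begin{lemma}\label{lem:within}
If $X_\ell$ is a set of at most $2^\kappa$ answers on $\Lambda_\ell$, then
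\[\sum_{x\in\ell}\big|\{\alpha|_{U_x}:\alpha\in X_\ell\}\big|\ge(1-1/\kappa)P|X_\ell| .\]
\end{lemma}
\begin{proof}
Write $\ell=\{x+ju_T:j\in\Z_P\}$, and fix an answer $\alpha_0$ on $\Lambda_\ell$. Every $\F_2$-linear functional on an $F$-vector space is $\tr\circ\lambda$ for a unique $F$-linear $\lambda$. So $\alpha-\alpha_0=\tr\circ\lambda_\alpha$, and two answers agree on an $F$-subspace if and only if their functionals $\lambda_\alpha$ do.

For $1\le i\le t$, let $Y_i$ be defined like $Y$, but without the term in direction $u_{T_i}$. Thus $Y=Y_i+\{0,\dots,w-1\}u_{T_i}$. For each $i$, each context $T'$ of the $h$-fold square, each $v\in T'$, and each $y\in Y_i$, consider the sequence
\[j\mapsto q_{T',\,x_i+y+ju_{T_i}}(v)\]
in summand $i$ of $V$. The terms $j,\dots,j+w-1$ of all these sequences span $U_{x+ju_T}$, and all terms together span $\Lambda_\ell$.

Applying $\lambda_\alpha$ to one sequence gives the values at $\zeta^j$ of a Laurent polynomial over $F$ with exponents in $[-d,d]$. Multiply these polynomials by fixed $F$-linearly independent elements of an extension field, one for each sequence, and add them. Call the result $f_\alpha$. It determines $\alpha$. Its values at $\zeta^j,\dots,\zeta^{j+w-1}$ determine, and are determined by, the restriction of $\alpha$ to $U_{x+ju_T}$. For large $\kappa$ we have $2^\kappa(2wd+1)<2^w$. The claim now follows from Lemma~\ref{lem:window} and the choice of $P$.
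\end{proof}

\paragraph{Collisions between blocks}
Here we need two published results. The first is Raz's parallel repetition theorem \cite{Raz98}: if a two-prover one-round game has value below $1$, then for some $c>0$ its $\tau$-fold repetition has value at most $2^{-c\tau}$ for all $\tau$. The second is the general hypercontractivity theorem \cite[Chapter 10]{OD14}. Let $\mathrm T_\rho$ be the noise operator on a power of a finite probability space whose atoms have probability at least $\lambda$. If $q>2$ and $0\le\rho\le(q-1)^{-1/2}\lambda^{1/2-1/q}$, then $\|\mathrm T_\rho f\|_2\le\|f\|_{q/(q-1)}$.

\begin{lemma}\label{lem:between}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $\cS$ be a nonempty set of contexts of the $\tau$-fold square, with one answer $\alpha_T$ on each $T\in\cS$. Pick uniformly a context $T\in\cS$, then a cell $v$ in $T$, and then a context $T'$ containing $v$. The probability that $T'\in\cS$ and that $\alpha_T$ and $\alpha_{T'}$ agree on $\langle v\rangle$ is at most $2^{-c_0\tau}$.
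\end{lemma}
\begin{proof}
Let $\delta=|\cS|/6^\tau$. Pick $T$ among all contexts instead, and let $a$ be the probability that $T,T'\in\cS$ and the answers agree. We must bound $a/\delta$.

Consider the magic square game. One player gets a random context and returns an answer on it. The other gets a random cell of that context and returns a bit. They win if they agree on the cell. The value is below $1$, since a perfect strategy would give an answer on all six contexts at once. In the repeated game, the first player can return $\alpha_T$, while the second picks $T'$ and uses $\alpha_{T'}$. They play arbitrarily outside $\cS$. By Raz's theorem, $a\le2^{-c\tau}$.

In each coordinate, the step from $T$ to $T'$ stays put with probability $1/2$, and otherwise moves to a random neighbor in the complete bipartite graph of rows and columns. The nontrivial eigenvalues of this walk are $0$ and $1/2$. So for the indicator $f$ of $\cS$,
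\[a\le\Pr[T,T'\in\cS]\le\langle f,\mathrm T_{1/2}f\rangle=\|\mathrm T_{1/\sqrt2}f\|_2^2\le\|f\|_{9/5}^2=\delta^{10/9}.\]
We used $q=9/4$ and $\lambda=1/6$, which is allowed since $1/2\le\frac45\cdot6^{-1/9}$. The two bounds give $a=a^{9/10}a^{1/10}\le\delta\,2^{-c\tau/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Set $t=\lceil(C+2)/c_0\rceil$. Then $g2^{-c_0\tau}\le1/\kappa$, and in particular $g\le2^\tau$.

Let $X$ be a set of at most $2^\kappa$ points. For each site $x$ we choose a set $X^x\subseteq X$ of \emph{representatives}. For each line $\ell$ through $x$, and each restriction to $U_x$ that occurs among the points of $X$ in block $\ell$, we choose one such point. By Lemma~\ref{lem:within},
\begin{equation}\label{eq:reps}
\sum_x|X^x|\ge(1-1/\kappa)P|X| .
\end{equation}

Fix $x$, and divide $X^x$ into classes according to the restriction to $U_x$. A piece at $x$ meets at most one class. Each context has exactly one line through $x$, so a class has at most one point per context. A point $(\ell,\alpha)$ of context $T$ gives the answer $\alpha\circ c_x$ on $T$. Thus a class is a set $\cS$ as in Lemma~\ref{lem:between}.

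Pick a random point of the class, and a random one of the $\Delta/P$ pieces at $x$ that contain it. This means picking a cell $v$ in its context $T$, and $g-1$ other contexts containing $v$. Each of those is included with probability $(g-1)/(2^\tau-1)\le g/2^\tau$. The piece contains another representative only if it includes some $T'\in\cS$ whose answer agrees with that of $T$ on $\langle v\rangle$. By Lemma~\ref{lem:between}, this has probability at most $g2^{-c_0\tau}\le1/\kappa$.

It follows that at least $(1-1/\kappa)(\Delta/P)|X^x|$ pieces at $x$ contain exactly one point of $X^x$. Summing over $x$ and using \eqref{eq:reps}, we find that $X$ meets at least $(1-1/\kappa)^2\Delta|X|\ge(1-2/\kappa)\Delta|X|$ pieces.
\end{proof}

\appendix
\section{From interpolation to distinct windows}\label{app:window}
Kalev and Ta-Shma \cite{KT22} use a differential equation to recover a polynomial from its derivatives at one point, which needs large characteristic. We use a recurrence in the same way.

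\begin{proof}[Proof of Lemma~\ref{lem:window}]
For a multilinear polynomial $Q(Z_0,\dots,Z_{w-1})$, write
\[Q[f](z)=Q\big(f(z),f(\zeta z),\dots,f(\zeta^{w-1}z)\big).\]
This is a Laurent polynomial with exponents in $[-wd,wd]$. Requiring $Q[f]=0$ for all $f\in\cF$ imposes $|\cF|(2wd+1)<2^w$ homogeneous linear conditions on the $2^w$ coefficients of $Q$. Let $Q_0$ be a nonzero solution.

As long as $Q_i$ is not constant, let $Z_{r_i}$ be the last variable in it, and write
\[Q_i=Z_{r_i}Q_{i+1}+G_i ,\]
where $Q_{i+1}\ne0$ and $G_i$ involve only earlier variables. The sequence ends with a nonzero constant. The \emph{level} of $f\in\cF$ is the least $i$ with $Q_{i+1}[f]\ne0$. Then $Q_0[f]=\dots=Q_i[f]=0$.

Call $j\in\Z_P$ \emph{good} for $f$, of level $i$, if $Q_{i+1}[f]$ is nonzero at $\zeta^j,\dots,\zeta^{j+2d}$. As $Q_{i+1}[f]$ has at most $2wd$ nonzero roots, all but at most $2wd(2d+1)$ values of $j$ are good for $f$. It therefore suffices to show that if $j$ is good for both $f$ and $f'$, and they agree at $\zeta^j,\dots,\zeta^{j+w-1}$, then $f=f'$.

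Let the levels of $f$ and $f'$ be $i\le i'$. We have $Q_{i+1}[f'](\zeta^j)=Q_{i+1}[f](\zeta^j)\ne0$, so $i'=i$. For $z=\zeta^{j+a}$, both polynomials satisfy
\[f(\zeta^{r_i}z)\,Q_{i+1}[f](z)+G_i[f](z)=0 .\]
For $a=0,\dots,2d$ the factor $Q_{i+1}[f](z)$ is nonzero, so the value at $\zeta^{j+a+r_i}$ is determined by the $r_i$ preceding values. By induction on $a$, the polynomials $f$ and $f'$ agree at $2d+1$ distinct nonzero points. Hence $f=f'$.
\end{proof}

\end{document}
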